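\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{facts}[Def]{Facts}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ol}{\overline}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sym}{Sym}

\title{Hyperbolic Secant Varieties of Real Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14P25, 14N07, 14M12; Secondary: 90C22}

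\begin{document}

\begin{abstract}
We classify the linearly normal real curves that have a hyperbolic secant variety. If the curve has genus $g$, degree $d$ and $e$ ovals, and if $k\geq1$, then a proper $k$-th secant variety is hyperbolic exactly when the curve is an $M$-curve and $d\geq 2k+g+1+e$. This answers two questions of Kummer and Sinn. We then show that every hyperbolic secant variety of an irreducible real curve has a definite symmetric determinantal representation, with no assumption on the singularities or on the embedding. For rational normal curves, we prove that the space of all centers of hyperbolicity is contractible.
\end{abstract}
\maketitle

\section{Introduction}
A real projective variety is hyperbolic if it has a finite linear projection onto a projective space all of whose fibers over real points are real. For hypersurfaces, this is the notion behind G\aa rding's convex cones \cite{Gar} and hyperbolic programming. The standard certificate of hyperbolicity is a definite determinantal representation. Such a certificate always exists for plane curves \cite{HV}, but not in higher dimensions \cite{Bra}. According to a recent preprint, hyperbolicity cones need not even be spectrahedral \cite{OAI}.

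Kummer and Sinn \cite{KS} found a source of highly singular examples in the secant varieties $\sigma_k$ of real curves. They showed that hyperbolicity of $\sigma_k$ corresponds to a \emph{vastly real} linear system on the curve, that is, one of dimension $2k+1$ whose members have at most $2k$ non-real points. They constructed such systems on $M$-curves, for line bundles that have odd degree on all real components with at most one exception. For the secant hypersurfaces of elliptic normal $M$-curves they obtained definite determinantal representations.

In this paper, we decide for all curves and all line bundles whether the secant varieties are hyperbolic, and we show that hyperbolicity is always certified by a determinantal representation. We now describe the results and their relation to earlier work.

Section~\ref{sec:class} contains the classification (Theorem~\ref{thm:main}). Let $k\geq1$, and let $X\subset\pp^n$, $n\geq2k+2$, be a smooth real curve of genus $g$ embedded by a complete linear system of degree $d$. Let $e$ be the number of components of $X(\R)$ on which this system has even degree. Then
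\[
 \sigma_k(X)\text{ is hyperbolic}\quad\Longleftrightarrow\quad X\text{ is an $M$-curve and }d\geq 2k+g+1+e.
\]
The forward implication shows that only $M$-curves carry vastly real systems with $k\geq1$, which is Question~(3) in \cite[Section~7]{KS}. The converse comes from an explicit construction, which answers Question~(1) there. It also realizes every admissible distribution of real zeros among the components, on every $M$-curve and in every line bundle (Theorem~\ref{thm:exist}). This settles the problem in \cite[Remark~4.13]{KS}. For $k=1$, Mikhalkin and Orevkov \cite{MO1} had shown that a smooth vastly real curve in $\pp^3$ is an $M$-curve and that every distribution occurs on some $M$-curve. The case $k=0$ is of a different nature: it concerns all dividing curves, see \cite{Ahl,KSh}.

Section~\ref{sec:det} is about determinantal representations. The strongest earlier result is due to Agostini, Kummer and Park \cite[Theorem~D]{AKP}, building on \cite{SV,AK}. They obtain a definite representation of a hyperbolic $\sigma_k$ when the curve is smooth and its embedding is $k$-very ample, and they verify the latter for complete linear systems on $M$-curves. Our classification shows that this hypothesis holds for all complete linear systems with hyperbolic $\sigma_k$. For incomplete ones it can fail (Example~\ref{ex:trisecant}). In Theorem~\ref{thm:det} we remove both hypotheses. The construction through determinants of Szeg\H{o} kernels is that of \cite{AKP}. The new step is a trace formula, which replaces their cohomological vanishing and remains valid in the presence of special secants.

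In Section~\ref{sec:loci}, we study the set of all centers with respect to which $\sigma_k$ is hyperbolic. For rational normal curves it is contractible (Theorem~\ref{thm:contractible}). This extends the rigid isotopy theorem of Mikhalkin and Orevkov \cite{MO2} to all $k$ in genus zero. In arbitrary genus we describe the set explicitly when the degree is as small as possible (Proposition~\ref{prop:extremal}). We do not settle the rigid isotopy problem in positive genus, and we return to it in the final section.

\section{Preliminaries and Definitions}
Throughout, $k\geq1$ is an integer and $h=k+1$.

\subsection{Real curves}
We denote by $X$ a smooth, projective, geometrically irreducible curve of genus $g$ over $\R$, and by $L$ a real line bundle of degree $d$ on $X$. Points and divisors are taken on $X(\C)$, and a bar denotes complex conjugation. Sections are real unless we pass to a complexification. The curve is an \emph{$M$-curve} if $X(\R)$ has $g+1$ connected components.

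On each component, $L$ restricts to a trivial bundle or to a M\"obius band. In the first case every nonzero section has an even number of zeros there, counted with multiplicity, and we call the component an \emph{oval} of $L$. In the second case this number is odd. We write $e(L)$ for the number of ovals. On an $M$-curve we have
\begin{equation}\label{eq:parity}
 d\equiv g+1+e(L)\pmod 2 .
\end{equation}

A non-constant real rational function $f\colon X\to\pp^1$ is \emph{real fibered} if $f^{-1}(\pp^1(\R))=X(\R)$. Such a function is unramified along $X(\R)$, since $t\mapsto t^m$ has non-real points in some real fibers near $0$ when $m\geq2$. Hence it maps each component of $X(\R)$ onto $\pp^1(\R)$.

\subsection{Linear systems}
Let $V\subset H^0(X,L)$ be a subspace and $D$ an effective divisor. We write $V(-D)$ for the space of sections vanishing on $D$. Dualizing the restriction to $D$ gives a map $H^0(L|_D)^*\to V_\C^*$. Its image is the \emph{span} $\spn{D}$, and its kernel is the space of \emph{relations} $\Rel(D)$. We call $D$ \emph{independent} for $V$ if $\Rel(D)=0$, and \emph{dependent} otherwise. We have $\Rel(D)\subset\Rel(D')$ for $D\leq D'$, and
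\begin{equation}\label{eq:dim}
 \dim V_\C(-D)=\dim V-\deg D+\dim\Rel(D).
\end{equation}
The system is \emph{$k$-very ample} if all effective divisors of degree $k+1$ are independent. We identify a tuple $z\in X^h$ with the divisor $z_1+\dots+z_h$ when convenient.

\begin{Def}[{\cite[Definition~4.2]{KS}}]
A subspace $V\subset H^0(X,L)$ of dimension $2k+2$ is \emph{vastly real} if every nonzero $s\in V$ has at most $2k$ distinct non-real zeros.
\end{Def}

Counted with multiplicity, the number of non-real zeros cannot drop under a small perturbation of the section. We will use this semicontinuity freely.

\begin{lem}
If $V$ is vastly real, then every nonzero $s\in V$ has at most $2k$ non-real zeros counted with multiplicity.
\end{lem}

\begin{proof}
Vanishing at a conjugate pair imposes at most two real conditions. If $V$ had a non-real base point, then imposing $k$ further pairs would give a section with $2k+2$ distinct non-real zeros. So all base points are real. By Bertini's theorem, the non-real zeros of a general section are simple, and the claim follows by semicontinuity.
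\end{proof}

\subsection{Secant varieties}
Let $C\subset\pp^n$ be a real curve that is geometrically irreducible and nondegenerate, but possibly singular. It is the image of its normalization $X$ under a base point free system $W\subset H^0(X,L)$, and $\pp^n$ is the space of lines in $W^*$. The secant variety $\sigma_k(C)$ is the closure of the union of the planes spanned by $k+1$ points of $C$.

A subspace $V\subset W$ of dimension $2k+2$ has a common zero set $E_V\subset\pp^n$. We say that $\sigma_k(C)$ is \emph{hyperbolic with respect to $E_V$} if it is disjoint from $E_V$ and the projection $\sigma_k(C)\to\pp^{2k+1}$ from $E_V$ maps only real points to real points. It is \emph{hyperbolic} if this holds for some real $V$.

\begin{facts}\label{facts}
Let $n\geq2k+2$.
\begin{enumerate}
\item The variety $\sigma_k(C)$ has dimension $2k+1$ \cite{Lan}. Its general point lies in the span of exactly one set of $k+1$ points of $C$ \cite[Section~2]{CC}.
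\item If $E_V\cap\sigma_k(C)=\emptyset$, then $\sigma_k(C)$ is hyperbolic with respect to $E_V$ if and only if $V$ is vastly real \cite[Theorem~4.6]{KS}.
\end{enumerate}
\end{facts}

In (2) it makes no difference whether zeros are counted on $C$ or on $X$, because $V$ is base point free and its general member avoids the singular points of $C$. We also record that
\begin{equation}\label{eq:same}
 \text{\parbox{0.8\textwidth}{if $E_V\cap\sigma_k(C)=\emptyset$, then a divisor of degree $h$ is independent for $V$ if and only if it is independent for $W$.}}
\end{equation}
Indeed, the span of a divisor that is independent for $W$ is a limit of secant planes. So it lies in $\sigma_k(C)$ and is projected injectively. Conversely, if $V$ is $k$-very ample, then $\sigma_k(C)$ is the union of these spans and it misses $E_V$.

\section{Curves with hyperbolic secant varieties}\label{sec:class}
We start with the two obstructions. The first rests on the fact, familiar from \cite{MO1} for curves in $\pp^3$, that the real lines through conjugate pairs are pairwise disjoint.

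\begin{prop}\label{prop:M}
If $X$ carries a vastly real system, then $X$ is an $M$-curve.
\end{prop}

\begin{proof}
Let $V$ be vastly real and let $F$ be a sum of $k-1$ non-real points. Choose a four-dimensional subspace $U\subset V(-F-\ol F)$. Viewed as a section of $L(-F-\ol F)$, a nonzero element of $U$ has at most two non-real zeros.

The quotient $\Omega$ of $X(\C)$ by conjugation is a compact connected surface with boundary $X(\R)$. An interior point $P\in\Omega$ is a conjugate pair. Let $U_P\subset U$ consist of the sections of $L(-F-\ol F)$ that vanish on this pair. Then $\dim U_P\geq2$, and $U_P\cap U_Q=0$ for $P\neq Q$. So every $U_P$ has dimension two, and it depends continuously on $P$.

Fix an interior point $P_0$ and some $u\in U\setminus U_{P_0}$. For $P\neq P_0$ we have $U=U_P\oplus U_{P_0}$. Let $\varphi(P)$ be the component of $u$ in $U_{P_0}$. If $\varphi(P)=\varphi(Q)$, then $u-\varphi(P)$ is a nonzero element of $U_P\cap U_Q$, so $P=Q$. Thus $\varphi$ is a continuous injection from the interior of $\Omega$ minus $P_0$ into $U_{P_0}\cong\R^2$. By invariance of domain it is an open embedding.

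Therefore $\Omega$ contains neither a M\"obius band nor a handle, so it is a sphere with $r$ holes, where $r$ is the number of components of $X(\R)$. Now $2-2g=2\chi(\Omega)=2(2-r)$ gives $r=g+1$.
\end{proof}

\begin{lem}\label{lem:degree}
If $H^0(X,L)$ contains a vastly real subspace, then there is a real fibered function on $X$, and $d\geq2k+g+1+e(L)$.
\end{lem}

\begin{proof}
Let $V$ be vastly real, let $F$ be a sum of $k$ non-real points, and let $s_0,s_1\in V(-F-\ol F)$ be linearly independent. As a section of $L(-F-\ol F)$, each nonzero real combination of $s_0$ and $s_1$ has only real zeros. So $s_0/s_1$ is real fibered. It follows that $s_0$ has a zero on each of the $g+1$ components, and at least two on each oval. It also vanishes on $F+\ol F$.
\end{proof}

For existence we use the classical argument of Sturm and Hurwitz. Its discrete counterpart appears in the theory of amplituhedra, see \cite{KW}. Let $T_m$ be the space of real binary forms of degree $m$ in $\cos\theta$ and $\sin\theta$, with $T_{-1}=0$. It has dimension $m+1$, and $T_{m-2}\subset T_m$.

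\begin{lem}\label{lem:sturm}
Let $m\geq1$, and let $s\colon\R\to\R$ be continuous with isolated zeros and $s(\theta+\pi)=(-1)^ms(\theta)$. If $\int_0^\pi s\phi\,d\theta=0$ for all $\phi\in T_{m-2}$, then $s$ changes sign at least $m$ times in $[0,\pi)$.
\end{lem}

\begin{proof}
Let $\theta_1,\dots,\theta_l$ be the sign changes, so that $l\equiv m\pmod 2$. If $l<m$, then $\phi=\prod_j\sin(\theta-\theta_j)$ lies in $T_{m-2}$. But $s\phi$ does not change sign, so its integral is not zero.
\end{proof}

\begin{thm}\label{thm:exist}
Let $X$ be an $M$-curve with real components $S_0,\dots,S_g$. Let $d_0,\dots,d_g$ be positive integers with sum $d-2k$, such that $d_i$ is even exactly if $S_i$ is an oval of $L$. Then $L$ is nonspecial, and there is a vastly real, $k$-very ample subspace $V\subset H^0(X,L)$ whose nonzero elements change sign at least $d_i$ times on $S_i$ for every $i$.
\end{thm}

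\begin{proof}
Identify $S_i$ with $\R/\pi\Z$. By the parity assumption, continuous sections of $L$ over $S_i$ can be identified with functions satisfying $s(\theta+\pi)=(-1)^{d_i}s(\theta)$. Set
\[
 V=\Big\{s\in H^0(X,L):\ \int_{S_i}s\phi\,d\theta=0\text{ for all $i$ and all }\phi\in T_{d_i-2}\Big\}.
\]
These are $\sum_i(d_i-1)=d-2k-g-1$ conditions. By Riemann--Roch, $\dim V\geq2k+2+h^1(L)$. By Lemma~\ref{lem:sturm}, a nonzero $s\in V$ has at least $d_i$ sign changes on $S_i$, hence at least $d-2k$ in total.

Let $D$ be effective of degree $k+1$. A nonzero section vanishing on $D+\ol D$ has at most $d-2k-2$ real zeros of odd order. Therefore $V(-D-\ol D)=0$. This forces $\dim V=2k+2$ and $h^1(L)=0$. It also shows that $V$ is vastly real, and by \eqref{eq:dim} that $D+\ol D$, and hence $D$, is independent.
\end{proof}

\begin{thm}\label{thm:main}
Let $k\geq1$, and let $L$ be a real line bundle of degree $d$ on a smooth real curve $X$ of genus $g$. The following are equivalent:
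\begin{enumerate}
\item $H^0(X,L)$ contains a vastly real subspace of dimension $2k+2$.
\item $X$ is an $M$-curve and $d\geq2k+g+1+e(L)$.
\end{enumerate}
If $|L|$ embeds $X$ into $\pp^n$ with $n\geq2k+2$, then these are also equivalent to:
\begin{enumerate}
\item[(3)] $\sigma_k(X)$ is hyperbolic.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop:M} and Lemma~\ref{lem:degree} give $(1)\Rightarrow(2)$. Assume (2). Put $d_i=2$ for the ovals and $d_i=1$ for the other components. Then add to $d_0$ the surplus $d-2k-g-1-e(L)$, which is even by \eqref{eq:parity}. Theorem~\ref{thm:exist} provides a vastly real $V$, which proves (1). Since this $V$ is $k$-very ample, $E_V$ misses $\sigma_k(X)$, and (3) follows from Facts~\ref{facts}(2). The same fact gives $(3)\Rightarrow(1)$.
\end{proof}

\begin{cor}\label{cor:complete}
Let $C\subset\pp^n$ be a geometrically irreducible nondegenerate real curve such that $\sigma_k(C)\neq\pp^n$ is hyperbolic. Then the normalization of $C$ is an $M$-curve. If $C$ is smooth and linearly normal, then the embedding is $k$-very ample and $C$ has at most $\codim\sigma_k(C)$ ovals.
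\end{cor}

\begin{proof}
The first claim follows from Facts~\ref{facts}(2) and Proposition~\ref{prop:M}. In the linearly normal case, Theorems~\ref{thm:main} and~\ref{thm:exist} show that $L$ is $k$-very ample and nonspecial. So $n=d-g$, and the inequality in Theorem~\ref{thm:main} reads $e(L)\leq n-2k-1$.
\end{proof}

\begin{rem}
If $\sigma_k(C)$ is a hypersurface and $C$ is smooth and linearly normal, then the corollary and \eqref{eq:parity} give $e(L)=1$. So among linearly normal curves, the hypersurfaces of \cite{KS} are the only examples. In higher codimension, curves with several ovals occur.
\end{rem}

\section{Determinantal representations}\label{sec:det}
Until Proposition~\ref{prop:definite}, we fix a vastly real subspace $V\subset H^0(X,L)$ without base points. We do not assume that it is $k$-very ample. Spans and relations refer to $V$. After choosing a local coordinate and a local trivialization of $L$, we write $\nu(p)\in V_\C^*$ for the evaluation at $p$, and $\nu'$, $\nu''$ for its derivatives. Near real points we make these choices over $\R$.

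\subsection{Special secants}
The following lemma says that relations involve only values at real points, and never derivatives. Other structural results on vastly real systems can be found in \cite{MO1,AKP}.

\begin{lem}\label{lem:rel}
Let $D$ be effective of degree $h$, and let $R$ be the reduced sum of the real points of $D$. For $p\in R$ of multiplicity $m_p$ in $D$, let $a_p(s)$ be the coefficient of $t^{2m_p}$ in the Taylor expansion of $s$ at $p$.
\begin{enumerate}
\item If $0\neq s\in V(-D-\ol D)$, then no $u\in V$ satisfies $u(p)=a_p(s)$ for all $p\in R$.
\item $\Rel(D+\ol D)=\Rel(D)=\Rel(R)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $u$ exists. Since $V$ has no base points, after a small change of $u$ we have $u(p)\neq0$ for all $p\in R$, and $u(p)a_p(s)>0$ whenever $a_p(s)\neq0$. In a suitable real coordinate at $p$ we then have $s/u=\pm t^l$ with $l\geq2m_p$, and the sign is $+$ if $l=2m_p$. In all cases, the equation $\pm t^l+\epsilon=0$ with $\epsilon>0$ has at least $2m_p$ non-real solutions. The non-real zeros of $s$ persist for small $\epsilon$. So $s+\epsilon u$ has at least $2h$ non-real zeros, a contradiction.

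(2) By (1), the map $s\mapsto(a_p(s))_p$ embeds $V(-D-\ol D)$ into the cokernel of $V\to H^0(L|_R)$. This cokernel has dimension $\dim\Rel(R)$. By \eqref{eq:dim}, the source has dimension $\dim\Rel(D+\ol D)$. So the inclusions $\Rel(R)\subset\Rel(D)\subset\Rel(D+\ol D)$ are equalities.
\end{proof}

Let $Z\subsetneq X^h$ be the closed subvariety of dependent tuples. Let $X^h_\circ$ be the set of tuples outside $Z$ with pairwise distinct entries. It is connected, being Zariski open in $X^h(\C)$.

\subsection{The B\'ezoutian}
The next lemma is known from the theory of theta functions on real curves \cite{Fay,Vin}. We include a short proof.

\begin{lem}\label{lem:theta}
There is a real line bundle $\alpha$ with $\alpha^{2}\cong\omega_X$ such that $H^0(\alpha(D-\ol D))=0$ for every divisor $D$.
\end{lem}

\begin{proof}
Let $f$ be real fibered (Lemma~\ref{lem:degree}), and let $X^+$ be the preimage of the upper half-plane. Then $df$ is positive along $\partial X^+=X(\R)$. It has no real zeros, and its poles are real and double. So $\dv(df)=G+\ol G$ for a divisor $G$ of degree $g-1$.

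Fix a real point $p$. Since the Jacobian is a divisible group, we have $G=2G'+(g-1)p+\dv(u)$ for a divisor $G'$ and a complex rational function $u$. Put $\ol u(z)=\ol{u(\ol z)}$. The real differential $\eta=df/(u\ol u)$ has divisor $2\Theta$, where $\Theta=G'+\ol{G'}+(g-1)p$. Set $\alpha=\cO(\Theta)$.

If $v\neq0$ is a rational function with $\dv(v)+\Theta+D-\ol D\geq0$, then $v\ol v\eta$ is holomorphic. Along $\partial X^+$ it equals $|v/u|^2df$, which has positive integral. This contradicts Stokes' theorem.
\end{proof}

In particular, $\alpha$ has no cohomology. By the K\"unneth formula, neither has $\alpha\boxtimes\alpha$. The restriction of $(\alpha\boxtimes\alpha)(\Delta)$ to the diagonal $\Delta\subset X^2$ is trivial. So there is a real section $S$ of this bundle, unique up to scaling, with a simple pole at every point of $\Delta$. This is the \emph{Szeg\H{o} kernel}. By uniqueness, $S(w,z)=-S(z,w)$.

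For distinct points $w_1,\dots,w_m$, the sections $S(\cdot,w_j)$ form a basis of the space $H^0(\alpha(w_1+\dots+w_m))$. Hence for $2m$ distinct points $z_i,w_j$ we have
\begin{equation}\label{eq:szego}
 \det\big(S(z_i,w_j)\big)\neq0\quad\Longleftrightarrow\quad H^0(\alpha(w-z))=0 .
\end{equation}

Let $s_1,\dots,s_{2h}$ be a basis of $V$. For $z,w\in X^h$ we define
\begin{equation}\label{eq:bez}
 B_V(z,w)=\det\big(s_i(z_1),\dots,s_i(z_h),s_i(w_1),\dots,s_i(w_h)\big)_{i}\cdot\det\big(S(z_i,w_j)\big)_{i,j}.
\end{equation}
The first factor vanishes along $z_i=w_j$, where the second has a simple pole. So $B_V$ is a regular section of $(L\otimes\alpha)^{\boxtimes2h}$. It is symmetric in the entries of $z$, and $B_V(w,z)=B_V(z,w)$. It vanishes if $z$ is dependent or has a repeated entry. The definition and these properties make sense for any $2h$ sections, and the expression is linear in $s_1\wedge\dots\wedge s_{2h}$.

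Let $A$ be the real vector space of symmetric sections of $(L\otimes\alpha)^{\boxtimes h}$ that vanish on $Z$ and on the diagonals $z_i=z_j$. By symmetry they vanish to order at least two along the diagonals. We regard $B_V\in\Sym^2A$ as a symmetric bilinear form on $A^*$.

\begin{lem}\label{lem:bez}
Let $z,w\in X^h$ each have pairwise distinct entries.
\begin{enumerate}
\item $B_V(z,w)\neq0$ if and only if $z+w$ is independent and $H^0(\alpha(w-z))=0$.
\item Up to a local unit on $X^h$, the section $B_V(z,z)$ equals
\[
 J(z)=\det\big(\nu(z_1),\nu'(z_1),\dots,\nu(z_h),\nu'(z_h)\big).
\]
\item $B_V(z,\ol z)\neq0$ for all $z\in X^h_\circ$.
\end{enumerate}
\end{lem}

\begin{proof}
For each common entry $z_i=w_j$, divide the first factor of \eqref{eq:bez} by $z_i-w_j$ and multiply the second by it. In the limit, two columns of the first determinant become $\nu(z_i)$ and $\nu'(z_i)$. The second determinant loses row $i$ and column $j$, up to a unit. This gives (2), and together with \eqref{eq:szego} it gives (1). Part (3) follows from (1) and Lemmas~\ref{lem:rel} and~\ref{lem:theta}.
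\end{proof}

\subsection{A trace formula}
Let $\Gamma\subset X^h\times\pp(V_\C^*)$ be the closure of the set of pairs $(z,x)$ with $z\notin Z$ and $x\in\pp\spn z$. It is irreducible of dimension $2h-1$, and over $X^h\setminus Z$ it is a $\pp^{h-1}$-bundle. Let $\beta\colon\Gamma\to\pp(V_\C^*)\cong\pp^{2h-1}$ be the projection. Over $X^h_\circ$ it is induced by the map $(z,c)\mapsto\sum_jc_j\nu(z_j)$, whose Jacobian is
\begin{equation}\label{eq:jac}
 \pm\,c_1\cdots c_h\,J(z).
\end{equation}
By Lemma~\ref{lem:bez}, $J$ does not vanish at the real tuples of $X^h_\circ$. So $\beta$ is generically finite. A general $x$ lies in the span of exactly $N$ unordered tuples $z^{(1)},\dots,z^{(N)}\in X^h_\circ$, for some $N\geq1$, and $J(z^{(i)})\neq0$ for all $i$.

\begin{lem}\label{lem:trace}
For $a,b\in A_\C$, the rational function
\[
 T_{a,b}(x)=\sum_{i=1}^N\frac{a(z^{(i)})\,b(z^{(i)})}{B_V(z^{(i)},z^{(i)})}
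\]
on $\pp^{2h-1}$ is constant.
\end{lem}

\begin{proof}
Up to the factor $h!$, the function $T_{a,b}$ is the trace along $\beta$ of the rational function $\tau(z)=a(z)b(z)/B_V(z,z)$. We show that it has no pole along any irreducible hypersurface $H$. It suffices to show that it is bounded near a general point $x_0\in H$. Here ``general'' means outside a nowhere dense semi-algebraic subset.

Since $\Gamma$ is irreducible, the fiber $\beta^{-1}(x_0)$ is finite. Each of its points $(z,x_0)$ is a general point of an irreducible divisor $F\subset\Gamma$ with $\beta(F)=H$. As $\beta$ is proper, it is enough to bound the contribution of a neighborhood of each such point.

\smallskip
\emph{Case 1: $z\notin Z$.} If $F$ dominates $X^h$, then $\tau$ is regular at $z$. Otherwise $F$ is, near $(z,x_0)$, the preimage of a prime divisor of $X^h$.

Suppose that this divisor is a diagonal. For a general real tuple $w$ in it, $2w$ is independent by Lemma~\ref{lem:rel}. So $J$ vanishes to order exactly four along the diagonal. Since $ab$ vanishes to order at least four, $\tau$ is again regular at $z$.

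If the divisor is not a diagonal, then $z\in X^h_\circ$, and all $c_j$ are nonzero at $(z,x_0)$. By \eqref{eq:jac}, $\tau$ is a holomorphic function divided by the Jacobian of $\beta$. Its local trace is holomorphic, because the trace of a holomorphic top form under a finite map is holomorphic.

\smallskip
\emph{Case 2: $z\in Z$.} We show that $\tau$ itself is bounded near $(z,x_0)$. Let $I$ be the set of indices $j$ such that the coordinate $z_j$ is constant on $F$. The other entries of $z$ are non-real, as $(z,x_0)$ is general. Let $R$ be the reduced sum of the points that occur in the relations of $z$. By Lemma~\ref{lem:rel}, these points are real, so $\deg R\leq|I|$. Since $z+R\leq z+\ol z$, the same lemma gives
\[
 \Rel(z+R)=\Rel(z)=\Rel(R).
\]
Let $\rho\geq1$ be the dimension of this space.

For $z'$ near $z$, the space $\Rel(z'+R)$ contains $\Rel(R)$, and hence equals it by semicontinuity. So $\spn{z'+R}$ has constant dimension $h+\deg R-\rho$ and varies continuously. It contains $\spn{z'}$. Consequently, the fiber $F_z$ of $F$ over $z$ lies in $\pp\spn{z+R}$, and
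\[
 2h-2=\dim F\leq(h-|I|)+(h+\deg R-\rho-1)\leq2h-2 .
\]
Equality throughout has the following consequences. We have $\rho=1$. The entries $z_j$ with $j\in I$ are the distinct points of $R$, and the other entries are general. Finally, $F_z=\pp\spn{z+R}$.

Write the relation as $\sum_{j\in I}y_j\nu(z_j)=0$, where all $y_j$ are nonzero. The vectors $\nu'(z_j)$, $j\in I$, form a basis of $\spn{z+R}/\spn z$. So for a vector representing $x_0$ we have
\[
 x_0\equiv\sum_{j\in I}y_ju_j\nu'(z_j)\pmod{\spn z}
\]
with a general $u\in\C^I$.

Consider a sequence $(z',x')\to(z,x_0)$ in $\Gamma$ with $z'\in X^h_\circ$. Choose representatives $x'=\sum_jc_j\nu(z'_j)$ converging to $x_0$. Let $t_j$ be the local coordinate of $z'_j$ centered at $z_j$, and put $t=(t_j)_{j\in I}$. Since $x_0\notin\spn z$, we have $\|c\|\to\infty$. Every limit of $c/\|c\|$ is a relation of $z$. So $c_j=\lambda(y_j+o(1))$ for $j\in I$, with $|\lambda|\to\infty$.

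The span of the $\nu(z_j)$, $j\in I$, and the $\nu(z'_j)$, $j\notin I$, converges to $\spn z$. Modulo this span,
\[
 x'\equiv\sum_{j\in I}\lambda t_jy_j\big(\nu'(z_j)+o(1)\big).
\]
Therefore $\lambda t\to u$.

Next we expand $J$. Fix $j_0\in I$. Let $Q_z(u)$ be the determinant obtained from $J(z)$ by replacing the column $\nu(z_{j_0})$ with $\sum_{j\in I}y_ju_j^2\nu''(z_j)$. Taylor expansion gives
\[
 \sum_{j\in I}y_j\big(\nu(z'_j)-t_j\nu'(z'_j)\big)=-\frac12\sum_{j\in I}y_jt_j^2\nu''(z_j)+O(\|t\|^3).
\]
So a column operation shows that $-2y_{j_0}J(z')=Q_z(t)+o(\|t\|^2)$.

The quadratic form $Q_z$ is not zero. Its coefficients depend analytically on the entries $z_j$, $j\notin I$, so we may check this when these entries are general real points. In that case Lemma~\ref{lem:rel}(2) shows that $\Rel(2z)$ is spanned by $y$. Hence the $2h-1$ unchanged columns are independent, and their common kernel $V(-2z)$ is spanned by one section $s$. Lemma~\ref{lem:rel}(1) says that $\sum_jy_js''(z_j)\neq0$, which means $Q_z(1,\dots,1)\neq0$.

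Since $u$ is general, $Q_z(u)\neq0$. So $|J(z')|$ is eventually bounded below by a positive multiple of $\|t\|^2$. On the other hand, the set $\{t=0\}$ lies in $Z$, so $a(z')b(z')=O(\|t\|^2)$. Thus $\tau(z')$ is bounded along every such sequence.
\end{proof}

\begin{prop}\label{prop:definite}
The space $A$ has dimension $N$, and the form $B_V$ on $A^*$ is definite.
\end{prop}

\begin{proof}
For general $x$ and $i\neq j$, the divisor $z^{(i)}+z^{(j)}$ is dependent, because $x$ has two different expressions in terms of its points. By Lemma~\ref{lem:bez},
\begin{equation}\label{eq:orth}
 B_V(z^{(i)},z^{(j)})=0\quad\text{for }i\neq j .
\end{equation}
Let $a\in A_\C$, let $w\in X^h$ be general, and put $b=B_V(\cdot,w)$. We compute the constant $T_{a,b}$ at a general point of $\pp\spn w$. There $w$ is one of the $N$ tuples, and \eqref{eq:orth} gives $T_{a,b}=a(w)$. Hence for every general $x$,
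\[
 a=\sum_{i=1}^N\frac{a(z^{(i)})}{B_V(z^{(i)},z^{(i)})}\,B_V(z^{(i)},\cdot).
\]
So the sections $B_V(z^{(i)},\cdot)$ span $A_\C$. They are linearly independent by \eqref{eq:orth}, and thus $\dim A=N$.

Consider the Hermitian form on $A_\C^*$ defined by $B_V$. Its value at the evaluation functional $\ev_z$ is $B_V(z,\ol z)$. By Lemma~\ref{lem:bez}(3), this has constant sign on the connected set $X^h_\circ$.

Now take $x$ real and general. Conjugation permutes the unordered tuples $z^{(i)}$. By \eqref{eq:orth} and Lemma~\ref{lem:bez}(3), it fixes each of them. So the evaluations at the $z^{(i)}$ are $N$ pairwise orthogonal vectors on which the Hermitian form has the same sign. Hence the form is definite.
\end{proof}

\subsection{Definite representations}
Recall that the \emph{Chow form} of $\sigma_k(C)$ is the equation of the irreducible hypersurface of all $V$ with $E_V\cap\sigma_k(C)\neq\emptyset$. Its degree in the Pl\"ucker coordinates is $\deg\sigma_k(C)$.

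\begin{thm}\label{thm:det}
Let $C\subset\pp^n=\pp(W^*)$ be any geometrically irreducible nondegenerate real curve, with $n\geq2k+2$. Suppose that $\sigma_k(C)$ is hyperbolic, and let $N$ be its degree. Then there is a linear map $\gamma$ from $\bigwedge^{2k+2}W$ to the real symmetric $N\times N$ matrices with the following properties.
\begin{enumerate}
\item $\det\gamma$ is the Chow form of $\sigma_k(C)$.
\item For a real subspace $V'\subset W$ of dimension $2k+2$, the matrix $\gamma(V')$ is definite if and only if $\sigma_k(C)$ is hyperbolic with respect to $E_{V'}$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\sigma_k(C)$ be hyperbolic with respect to $E_V$. Then $V$ is vastly real and base point free, so the results above apply. By Facts~\ref{facts}(1), a general fiber of the projection from $E_V$ consists of $\deg\sigma_k(C)$ points, each of which lies on a unique secant plane. So the number $N$ of Proposition~\ref{prop:definite} is $\deg\sigma_k(C)$.

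By \eqref{eq:same}, $Z$ is the set of tuples that are dependent for $W$. Such tuples are dependent for every subspace $V'\subset W$. So \eqref{eq:bez} defines a linear map
\[
 \gamma\colon\textstyle\bigwedge^{2k+2}W\to\Sym^2A,\qquad\gamma(V')=B_{V'} .
\]
By Proposition~\ref{prop:definite}, $\gamma(V)$ is definite of size $N$. Note also that $\ev_z\neq0$ in $A_\C^*$ for all $z\in X^h_\circ$, by Lemma~\ref{lem:bez}(3).

(1) Let $V'\subset W_\C$ be such that $E_{V'}$ meets the secant plane spanned by some $z\in X^h_\circ$. Then $z$ is dependent for $V'$, so $\ev_z$ lies in the kernel of $\gamma(V')$. These $V'$ are dense in the Chow hypersurface. Therefore the Chow form divides the nonzero form $\det\gamma$, and both have degree $N$.

(2) If $\sigma_k(C)$ is hyperbolic with respect to $E_{V'}$, then $V'$ has the same dependent tuples as $V$ by \eqref{eq:same}. So Proposition~\ref{prop:definite} applies to $V'$ with the same $\alpha$ and $A$, and $\gamma(V')$ is definite.

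Conversely, let $\gamma(V')$ be definite. Then $E_{V'}$ misses $\sigma_k(C)$ by (1). A tuple $z$ of $h$ distinct non-real points lies in $X^h_\circ$ by Lemma~\ref{lem:rel}. So $B_{V'}(z,\ol z)\neq0$. If no two entries of $z$ are conjugate, this implies that no nonzero section of $V'$ vanishes on $z+\ol z$. Thus $V'$ is vastly real, and Facts~\ref{facts}(2) applies.
\end{proof}

\begin{cor}
Let $C\subset\pp^{2k+2}$ be any geometrically irreducible nondegenerate real curve whose secant hypersurface $\sigma_k(C)$ is hyperbolic. Then its equation is the determinant of a definite symmetric linear pencil. In particular, its hyperbolicity cone is spectrahedral.
\end{cor}

\begin{proof}
Here $\bigwedge^{2k+2}W\cong W^*$, and the Chow form is the equation of the hypersurface.
\end{proof}

The following example shows that the theorem goes beyond $k$-very ample embeddings even for smooth curves.

\begin{ex}\label{ex:trisecant}
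Let $k=2$ and identify $H^0(\pp^1,\cO(7))$ with $T_7$. Choose $0<\theta_1<\theta_2<\theta_3<\pi/4$ and consider the functionals
\[
 y(s)=s(\theta_1)+s(\theta_2)+s(\theta_3),\qquad y'(s)=\int_{\pi/2}^{3\pi/4}s\,d\theta .
\]
Every divisor of degree five is independent for $T_7$. So $W=\ker y$ embeds $\pp^1$ as a smooth curve $C\subset\pp^6$. This curve has a trisecant line, so the embedding is not $2$-very ample. A nonzero section in $V=W\cap\ker y'$ vanishes somewhere in $[\theta_1,\theta_3]$ and somewhere in $[\pi/2,3\pi/4]$. By parity it has at least three real zeros, so $V$ is vastly real.

Suppose that the point $E_V=[y']$ lies on $\sigma_2(C)$. Then there are complex functionals $y'_m\to y'$ and scalars $c_m$ such that $y'_m+c_my$ lies in the span of a divisor $D_m$ of degree three. Let $q_m\in T_6$ be nonnegative of norm one with zero divisor $D_m+\ol{D_m}$. Then $y'_m+c_my$ vanishes on $q_mT_1$. Put $\ell=\sin\theta$ if $\operatorname{Re}c_m\geq0$, and $\ell=\sin(\theta-3\pi/8)$ otherwise. Then $\operatorname{Re}c_m\,y(q_m\ell)\geq0$, while $y'(q_m\ell)$ is bounded below by a positive constant. For large $m$ this is a contradiction. Hence the hypersurface $\sigma_2(C)$ is hyperbolic with respect to $[y']$.
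\end{ex}

\section{Centers of hyperbolicity}\label{sec:loci}
In this section, $X\subset\pp^n$ is embedded by the complete system $|L|$, and $\sigma_k(X)\neq\pp^n$ is hyperbolic. Let $\mathcal H$ be the set of all $V\subset H^0(X,L)$ such that $\sigma_k(X)$ is hyperbolic with respect to $E_V$.

\begin{lem}\label{lem:interior}
For $V\subset H^0(X,L)$ of dimension $2k+2$, the following are equivalent:
\begin{enumerate}
\item $V\in\mathcal H$.
\item $V(-D-\ol D)=0$ for all effective divisors $D$ of degree $k+1$.
\item $V$ is an interior point of the set of vastly real subspaces in the Grassmannian.
\end{enumerate}
\end{lem}

\begin{proof}
By Corollary~\ref{cor:complete}, $|L|$ is $k$-very ample. If $V\in\mathcal H$, then $V$ is $k$-very ample by \eqref{eq:same}, and (2) follows from Lemma~\ref{lem:rel}. Conversely, (2) implies that $V$ is vastly real and $k$-very ample, which gives (1). Condition (2) is open because the divisors $D$ form a compact space. So it implies (3).

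Finally, let $0\neq s\in V(-D-\ol D)$. There is a section $u\in H^0(X,L)$ with arbitrary prescribed values at the real points of $D$. As in the proof of Lemma~\ref{lem:rel}, we can choose it so that $s+\epsilon u$ has at least $2k+2$ non-real zeros for all small $\epsilon>0$. Then (3) fails.
\end{proof}

\subsection{Rational normal curves}
We use the backward heat flow. The effect of heat flow on real zeros goes back to Sturm and P\'olya \cite{Pol}. Contracting a subset of a Grassmannian along such a flow is an idea of Galashin, Karp and Lam \cite{GKL}.

\begin{thm}\label{thm:contractible}
If $X\subset\pp^d$ is the rational normal curve and $d\geq2k+2$, then $\mathcal H$ is contractible.
\end{thm}

\begin{proof}
Identify $H^0(\pp^1,\cO(d))$ with $T_d$ and write $\partial=d/d\theta$. For real $\epsilon\neq0$, the operator $1+\epsilon\partial$ is an automorphism of $T_d$. By Rolle's theorem applied to $e^{\theta/\epsilon}s$, it does not decrease the number of zeros of $s$ in $\R/\pi\Z$, counted with multiplicity. So $1-\epsilon^2\partial^2=(1-\epsilon\partial)(1+\epsilon\partial)$ does not increase the number of non-real zeros. By semicontinuity, neither does
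\[
 \Phi_t=e^{-t\partial^2}=\lim_{m\to\infty}\Big(1-\frac tm\partial^2\Big)^m\qquad(t\geq0).
\]
Thus $\Phi_t$ is a homeomorphism of the Grassmannian that maps the set of vastly real subspaces into itself. By Lemma~\ref{lem:interior}, $\Phi_t(\mathcal H)\subset\mathcal H$.

Let $V_0$ be the orthogonal complement of $T_{d-2k-2}$ in $T_d$. This is the space constructed in Theorem~\ref{thm:exist}, so $V_0\in\mathcal H$. As binary forms of degree $d$, the elements of $T_{d-2k-2}$ are divisible by $(\cos^2\theta+\sin^2\theta)^{k+1}$. So they have at least $2k+2$ non-real zeros. Hence every $V\in\mathcal H$ is the graph of a linear map $M\colon V_0\to T_{d-2k-2}$, and $\Phi_tV$ is the graph of $\Phi_tM\Phi_t^{-1}$.

The operator $\Phi_t$ multiplies $\cos l\theta$ and $\sin l\theta$ by $e^{tl^2}$. All frequencies in $V_0$ are larger than those in $T_{d-2k-2}$. So $\Phi_tM\Phi_t^{-1}\to0$ as $t\to\infty$, locally uniformly in $M$. This contracts $\mathcal H$ to $V_0$.
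\end{proof}

\begin{cor}
Any two real rational curves of degree $d$ in $\pp^{2k+1}$ that are embedded by vastly real, $k$-very ample systems are, up to a reflection, connected by a continuous family of such curves.
\end{cor}

\begin{proof}
Such a curve is given by a basis of some $V\in\mathcal H$, or of $T_d$ if $d=2k+1$. The group $\mathrm{GL}_{2k+2}(\R)$ has two components.
\end{proof}

For $k=1$ this is the genus zero case of the main theorem of \cite{MO2}.

\subsection{Line bundles of extremal degree}
Let $S_1,\dots,S_e$ be the ovals of $L$, and trivialize $L$ over each of them. Let $K_i\subset H^0(X,L)^*$ be the interior of the convex cone generated by the evaluations at the points of $S_i$. By convex duality, $K_i$ is the set of functionals that are positive on all nonzero sections that are nonnegative on $S_i$.

\begin{prop}\label{prop:extremal}
If $d=2k+g+1+e$, then $\mathcal H$ consists exactly of the spaces $\ker y_1\cap\dots\cap\ker y_e$ with $y_i\in K_i$. In particular, $\mathcal H$ is connected.
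\end{prop}

\begin{proof}
Let $y_i\in K_i$. A nonzero section in $\bigcap_i\ker y_i$ changes sign at least twice on each oval and at least once on each other component. This gives $d-2k$ sign changes. As in the proof of Theorem~\ref{thm:exist}, the intersection has dimension $2k+2$ and satisfies Lemma~\ref{lem:interior}(2).

Conversely, let $V\in\mathcal H$. Suppose that the closed pointed cone of sections in $V$ that are nonnegative on $S_i$ is not zero, and let $s$ span an extreme ray. The zeros of $s$ on $S_i$ form a divisor $2D$, and $\deg D\leq k$ by Lemma~\ref{lem:interior}. So there is a section $u\in V(-2D)$ that is not proportional to $s$. Then $s\pm\epsilon u$ is nonnegative on $S_i$ for small $\epsilon$, a contradiction.

By the separation theorem, some $y_i\in K_i$ vanishes on $V$. Therefore $V\subset\bigcap_i\ker y_i$, and the dimensions agree.
\end{proof}

For $e=1$ this recovers the description of the hyperbolicity cone in \cite[Proposition~4.19]{KS}. For $e=2$ it covers the elliptic sextic of \cite[Example~4.23]{KS}, for which such a description was asked.

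\section{Open Questions}
\begin{enumerate}
\item Let $g\geq1$ and $k\geq2$. Are two vastly real, $k$-very ample curves in $\pp^{2k+1}$ with the same numbers $d_0,\dots,d_g$ always connected by a family of such curves, up to a reflection? This is the part of Question~(2) in \cite{KS} that Section~\ref{sec:loci} leaves open.
\item Which real varieties of dimension at least two have a hyperbolic secant variety?
\end{enumerate}

\end{document}
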